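\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Mas}{\operatorname{Mas}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{hypo}[lemma]{Hypothesis}
\newtheorem{define}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[An exact Jones--Grillakis count]{Higher energies, negative cones, and an exact Jones--Grillakis count}
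\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox, Curran, Latushkin and Marangell showed that a Hamiltonian operator built from two Schr\"odinger operators on an interval has at least $|P-Q-\mathfrak c|$ positive eigenvalues, where $P,Q$ are Morse indices and $\mathfrak c$ is a corner term of a Maslov index. We replace this inequality by an equality, with no nondegeneracy assumption. The count is expressed through the negative cones of the conserved higher energies of the linear flow. A second formula uses at most $2\min\{P,Q\}+2$ cones for each operator. It determines $\mathfrak c$ in all cases and gives a lower bound that can exceed $|P-Q-\mathfrak c|$ by $2\min\{P,Q\}$. This bound is exact for an open dense set of potentials, it always equals the number of positive eigenvalues that no small change of the potentials can remove, and the number of cones is optimal. Both formulas hold for abstract selfadjoint operators. We also determine, in terms of Maslov crossings, when the classical formula with two cones is valid, and find that it fails on an open set of potentials whenever $P,Q\geq1$.
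\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We count the positive real eigenvalues of the Hamiltonian operator
\begin{equation}\label{N}
N=\begin{pmatrix}0&-L_-\\ L_+&0\end{pmatrix},
\end{equation}
where $L_+$ and $L_-$ are selfadjoint and have $P$ and $Q$ negative eigenvalues, respectively. For scalar Schr\"odinger operators on a compact interval, the main theorem of Cox, Curran, Latushkin and Marangell \cite[Theorem 2.2]{CCLM} states that the number $n_+(N)$ of such eigenvalues satisfies
\begin{equation}\label{old}
n_+(N)\geq|P-Q-\mathfrak c|,
\end{equation}
where $\mathfrak c$ is the contribution of $\la=0$ to a Maslov index. We give an exact formula for $n_+(N)$ (Theorem \ref{thm:exact}), and a finite version of it that is the best lower bound stable under perturbation (Theorems \ref{thm:finite} and \ref{thm:optimal}).

The loss in \eqref{old} comes from cancellation between crossings of opposite sign. To undo the cancellation we use the quadratic forms of
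\[
L_+,\qquad L_+L_-L_+,\qquad L_+L_-L_+L_-L_+,\qquad\dots,
\]
and ask how large a subspace can be if several of these forms are nonpositive on it. A positive eigenvalue of $N$ is a negative eigenvalue of $L_-L_+$. A product of factors $z+t$ with $t>0$ can follow any pattern of signs along the negative axis, and its coefficients are positive. A positive combination of the forms can therefore distinguish the crossings of one sign from those of the other. The degree required is controlled by $\min\{P,Q\}$.

The operator \eqref{N} governs small perturbations of a real standing wave of the nonlinear Schr\"odinger (NLS) equation, and each positive eigenvalue is an instability of the wave. Bounds of the type \eqref{old} originate with Jones \cite{J88} and Grillakis \cite{G88}. Abstract versions and related index theorems appear in \cite{KKS,CP,KP,KM,LZ}; in particular, \cite{CP,LZ} allow long Jordan chains at zero. The Maslov index proof has been carried over to a fourth-order equation \cite{CM} and to star graphs \cite{CS}, with a lower bound of the same shape. The Hamiltonian--Krein index theorem \cite{KKS,CP,LZ} is an equality, but it counts real eigenvalues together with complex ones and with imaginary ones of negative energy. Upper bounds on the whole unstable spectrum were obtained by Haragus, Li and Pelinovsky \cite{HLP} from an additional conserved form, and recently by Hu and Shen \cite{HS} from negative isotropic subspaces.

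The idea of counting real eigenvalues by intersecting negative cones is due to Grillakis \cite{G88}; see also \cite[Theorem 2.25]{HK}. For invertible $L_\pm$ the resulting equality takes the form
\begin{equation}\label{two}
n_+(N)=P+Q-2\dim\big[C(L_+)\cap C(L_-^{-1})\big],
\end{equation}
where $C(A)=\{u:\langle Au,u\rangle<0\}\cup\{0\}$, and the dimension of a cone is the largest dimension of a subspace inside it. (We have not checked \eqref{two} against the wording of \cite{G88,HK}; our statements concern the formula as displayed.) The final remark of \cite[\S2]{CCLM} leaves open whether the equality of \cite{HK} can be recovered from the Maslov index when $P,Q\geq1$. We show that, for simple eigenvalues, \eqref{two} holds exactly when no negative crossing precedes a positive one, and that this condition can fail (Theorem \ref{thm:two}). Theorem \ref{thm:finite} is the corrected formula.

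Several of our tools are classical. We use Pontryagin's invariant subspace theorem, following Chugunova and Pelinovsky \cite{CP}, and our polynomial multipliers are relatives of the definitising polynomials of Pontryagin space theory. That the signature of a real eigenvalue bounds its multiplicity, and governs its persistence under perturbations of a matrix, is part of indefinite linear algebra \cite{GLR}; compare \cite{KM}. What we add is the evaluation of the unsigned counts by cones that involve no spectral parameter. For optimality we also prove that two scalar potentials give a versal deformation, in the sense of Arnol'd \cite{A71}, of the real spectrum of $N$.

Section \ref{sec:setup} contains the statements. In Section \ref{sec:cones} we prove the two counting formulas. In Section \ref{sec:pert} we vary the potentials, compute the corner term and prove optimality. Section \ref{sec:app} treats \eqref{two} and the Hamiltonian--Krein index.

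\medskip
\noindent\textbf{Notation}: The inner product $\langle\cdot,\cdot\rangle$ is linear in its first argument. Subspaces are complex unless stated otherwise. For a Hermitian form $e$, the largest dimension of a subspace on which $e$ is negative definite is $\ind e$. The root space of an eigenvalue is its generalised eigenspace.

\section{Set-up and statement of main results}\label{sec:setup}

The following is assumed throughout.

\begin{hypo}\label{hyp}
The operators $L_\pm$ are selfadjoint in a complex Hilbert space $X$. The spectrum of each in $(-\infty,0]$ consists of finitely many isolated eigenvalues of finite multiplicity.
\end{hypo}

The domain of $N$ is $\dom L_+\times\dom L_-$. No relation between these two domains is required, and there may be essential spectrum. We count the positive eigenvalues of $N$ with algebraic multiplicity in $n_+(N)$, and with geometric multiplicity in $n_+^{\rm g}(N)$.

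By the \emph{Schr\"odinger case} we mean the setting of \cite{CCLM}:
\[
L_+=-\partial_{xx}-g,\qquad L_-=-\partial_{xx}-h,\qquad \dom L_\pm=H^2(0,\ell)\cap H^1_0(0,\ell),
\]
with $(g,h)\in\cP:=C^2([0,\ell],\R)^2$. In this case the real eigenvalues of $N$ are the crossings of the Lagrangian path $\la\mapsto\Lambda(\la,1)$ of Cauchy data with the Dirichlet plane $\mathcal D$. We use two facts from \cite[\S\S3.3--3.4]{CCLM}. The crossing form at a real eigenfunction $(u,v)$ is $-2\langle u,v\rangle$. If $\e>0$ and $(\e,\la_\infty)$ contains all positive eigenvalues, then
\begin{equation}\label{mas}
\Mas\big(\Lambda(\cdot,1),\mathcal D;[\e,\la_\infty]\big)=P-Q-\mathfrak c,
\end{equation}
where $\mathfrak c=0$ if $L_\pm$ are invertible.

Returning to the general case, put $T_+=L_-L_+$ and $T_-=L_+L_-$, and define the \emph{higher energies}
\[
e_j^\pm(u)=\langle L_\pm T_\pm^ju,u\rangle,\qquad u\in\dom T_\pm^{j+1},\quad j=0,1,2,\dots.
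\]
Thus $e_j^+(u)+e_j^-(v)$ is the energy of $N^j(u,v)^\top$.

\begin{define}
For $m\geq0$ we consider the largest dimension of a subspace $K$, contained in the domains of the forms involved and satisfying $K\cap\ker L_\pm=\{0\}$, under each of three conditions:
\begin{align*}
a_\pm^{(m)}&:\quad e_0^\pm,e_1^\pm,\dots,e_m^\pm\ \text{ are negative definite on }K;\\
b_\pm^{(m)}&:\quad e_0^\pm,e_2^\pm,\dots,e_{2m}^\pm\ \text{ are negative definite on }K;\\
d_\pm^{(m)}&:\quad e_0^\pm,e_1^\pm,\dots,e_m^\pm\ \text{ are nonpositive on }K.
\end{align*}
\end{define}

These integers are nonincreasing in $m$, and are at most $P$ for the upper sign and $Q$ for the lower sign. Let $a_\pm$ and $b_\pm$ be the eventual values of $a_\pm^{(m)}$ and $b_\pm^{(m)}$. Our first result is the exact count.

\begin{theorem}\label{thm:exact}
Under Hypothesis \ref{hyp},
\begin{equation}\label{exact}
n_+(N)=(b_+-a_+)+(b_--a_-).
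\end{equation}
\end{theorem}

(The proof is in Section \ref{sub:exact}.) With closed cones, an explicit number of forms is enough. Set
\[
m_+=\min\{2P,2Q+1\},\qquad m_-=\min\{2Q,2P+1\},\qquad d_\pm=d_\pm^{(m_\pm)}.
\]

\begin{theorem}\label{thm:finite}
Under Hypothesis \ref{hyp}, $d_\pm^{(m)}=d_\pm$ for all $m\geq m_\pm$, and
\begin{equation}\label{finite}
n_+(N)\geq n_+^{\rm g}(N)\geq P+Q-d_+-d_-.
\end{equation}
Equality holds throughout if the positive eigenvalues of $N$ are algebraically simple. In the Schr\"odinger case
\begin{equation}\label{corner}
\mathfrak c=d_+-d_-
\end{equation}
for all potentials, so that \eqref{finite} reads
\begin{equation}\label{new}
n_+^{\rm g}(N)\geq|P-Q-\mathfrak c|+2\min\{P-d_+,\,Q-d_-\}.
\end{equation}
\end{theorem}

(The proof is in Sections \ref{sub:finite} and \ref{sub:corner}.) The last term of \eqref{new} is nonnegative, so \eqref{new} contains \eqref{old}.

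\begin{rem}
Let $P=1$ and $Q=0$, with $L_+$ invertible and $\ker L_-$ spanned by $\phi$. Then $m_+=1$ and $d_-=0$. The condition $e_1^+(u)=\langle L_-L_+u,L_+u\rangle\leq0$ forces $L_+u\in\C\phi$. Hence the right side of \eqref{finite} is $1$ if $\langle L_+^{-1}\phi,\phi\rangle>0$, and $0$ otherwise. In this sense $d_\pm$ extend the Vakhitov--Kolokolov sign to arbitrary $P$ and $Q$.
\end{rem}

The next theorem shows that these results are sharp, already for scalar potentials.

\begin{theorem}\label{thm:optimal}
In the Schr\"odinger case the following hold.
\begin{enumerate}
\item On an open dense subset of $\cP$ the operators $L_\pm$ are invertible and the positive eigenvalues of $N$ are algebraically simple. There \eqref{finite} is an equality.
\item For every $(g,h)\in\cP$, the minimum of $n_+$ over any sufficiently small neighbourhood of $(g,h)$ equals $P+Q-d_+-d_-$.
\item Fix $P,Q\geq0$. Each of $|P-Q|,|P-Q|+2,\dots,P+Q$ is the common value of the terms of \eqref{finite} on a nonempty open set where $\mathfrak c=0$. If $m_+\geq1$, there are potentials with these Morse indices and $d_+^{(m_+-1)}>d_+$; likewise for $m_-$.
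\item There are potentials with $P=Q=1$ and $n_+^{\rm g}(N)>P+Q-d_+-d_-$. For each $m\geq2$ there are potentials with $P=Q=1$, $n_+(N)=0$ and $b_\pm^{(m)}-a_\pm^{(m)}=1$.
\end{enumerate}
\end{theorem}

(The proof is in Section \ref{sub:optimal}.) By (2), the right side of \eqref{finite} is the largest lower semicontinuous function on $\cP$ that bounds $n_+$ from below. By (4), it is not exact for every pair of potentials, and \eqref{exact} cannot be truncated at a level depending only on $P$ and $Q$.

Finally, we describe what two cones can detect.

\begin{theorem}\label{thm:two}
In the Schr\"odinger case, let $L_\pm$ be invertible and let the positive eigenvalues of $N$ be algebraically simple. Then the left side of \eqref{two} is at least the right side. Equality holds if and only if there are no eigenvalues $0<\la_0<\la_1$ with negative crossing form at $\la_0$ and positive crossing form at $\la_1$. For all $P,Q\geq1$, equality fails on a nonempty open set of potentials with these Morse indices.
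\end{theorem}

(The proof is in Section \ref{sub:two}.)

\section{An indefinite inner product approach to the eigenvalue problem}\label{sec:cones}

In this section we attach a signature to each positive eigenvalue, and then compute the dimensions of the cones. Only Hypothesis \ref{hyp} is used.

\subsection{Real eigenvalues and their signatures}

\begin{lemma}\label{lem:discrete}
The real spectrum of $N$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity.
\end{lemma}

\begin{proof}
Write $N=JL$, with $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $L=\diag(L_+,L_-)=L_0-F$, where $L_0\geq c>0$ and $F$ is bounded and of finite rank. If $|\im\la|<c$, then $L_0+\la J$ and its adjoint have real part at least $c-|\im\la|$. Thus $G(\la)=(L_0+\la J)^{-1}$ is analytic in this strip, and $\|G(\la)\|\leq1/c$ for real $\la$. For $w\in\dom L$ we have $\la G(\la)Jw=w-G(\la)L_0w$. So $G(\la)\to0$ strongly as $\la\to\pm\infty$, and $\|G(\la)F\|\to0$. Since
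\[
N-\la=J(L_0+\la J)\big(I-G(\la)F\big),
\]
the analytic Fredholm theorem gives the result.
\end{proof}

We have $-N^2=\diag(T_+,T_-)$, and $\diag(1,-1)$ conjugates $N$ to $-N$. It follows that the spectrum of $T_\pm$ in $(-\infty,0]$ also consists of finitely many isolated eigenvalues of finite algebraic multiplicity. For large $t>0$ the operators $(T_\pm+t)^{-1}$ are bounded and have dense range, so all powers of $T_\pm$ are densely defined. Moreover $T_-\subset T_+^*$, and the common resolvent point gives $T_-=T_+^*$.

Let $\la>0$ be an eigenvalue of $N$, and let $X_\pm(\la)$ be the root space of $T_\pm$ at $-\la^2$. The map $L_+:X_+(\la)\to X_-(\la)$ is an isomorphism intertwining $T_+$ and $T_-$. Hence $-\la^2$ has the same algebraic and geometric multiplicities for $T_\pm$ as $\la$ has for $N$. The spaces $X_\pm(\la)$ are the ranges of mutually adjoint projections, so the form $e_0^\pm$ is nondegenerate on $X_\pm(\la)$. Define
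\[
p(\la)=\ind e_0^+|_{X_+(\la)},\qquad q(\la)=\ind e_0^-|_{X_-(\la)},\qquad\sigma(\la)=p(\la)-q(\la).
\]
If $f$ is a real polynomial with $f(-\la^2)\neq0$, then on $X_+(\la)$
\begin{equation}\label{inertia}
\langle L_+f(T_+)u,u\rangle\quad\text{has the same inertia as}\quad f(-\la^2)\,e_0^+(u).
\end{equation}
Indeed, scaling the nilpotent part of $f(T_+)$ to zero gives a path of nondegenerate Hermitian forms. As $e_0^-(L_+u)=e_1^+(u)$, the choice $f(z)=z$ shows that $e_0^+$ has $q(\la)$ positive squares on $X_+(\la)$. In particular,
\begin{equation}\label{alg}
n_+(N)=\sum_{\la>0}\big(p(\la)+q(\la)\big).
\end{equation}

We recall the canonical form of a matrix with one real eigenvalue that is symmetric for a nondegenerate Hermitian form \cite[Theorems 5.1.1 and 6.1.5]{GLR}. There is a basis of mutually orthogonal Jordan chains $x_1,\dots,x_k$, each starting with an eigenvector, whose Gram matrices are $\pm(\delta_{i+j,k+1})$. The basis can be taken real if the data are real.

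\begin{lemma}\label{lem:canon}
The geometric multiplicity of $\la$ is at least $|\sigma(\la)|$. There is a $T_+$-invariant subspace $K_\la\subset X_+(\la)$ of dimension $\min\{p(\la),q(\la)\}$ on which $e_0^+$ vanishes. If $\sigma(\la)\neq0$, there is also $x_\la\in X_+(\la)$, orthogonal to $K_\la$ for the form $e_0^+$, with
\[
e_j^+(x_\la)=-\operatorname{sign}\sigma(\la)\,(-\la^2)^j\qquad(j\geq0).
\]
\end{lemma}

\begin{proof}
Chains of even length have signature zero, so the signs of the chains of odd length add up to $-\sigma(\la)$. This gives the first claim. Pair off odd chains of opposite sign until $|\sigma(\la)|$ remain. Let $K_\la$ be spanned by the first $\lfloor k/2\rfloor$ vectors of every chain of length $k$, together with the sum of the two middle vectors of each pair. Let $x_\la$ be the middle vector of an unpaired odd chain. The stated properties can be read off the Gram matrices.
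\end{proof}

\subsection{The invariant subspace}

For the rest of this section we work with the upper sign and write $T=T_+$ and $e_j=e_j^+$. The results for the lower sign follow by exchanging $L_+$ and $L_-$, which exchanges $p$ and $q$ and reverses $\sigma$.

Both $T$ and the forms $e_j$ annihilate $\ker L_+$. We therefore pass to the quotients
\[
\Pi=\dom|L_+|^{1/2}/\ker L_+,\qquad D_k=\dom T^k/\ker L_+\quad(k\geq1).
\]
This does not alter the root spaces of $T$ at nonzero eigenvalues. With the norm $\||L_+|^{1/2}u\|$ and the form $[\cdot,\cdot]$ extending $\langle L_+\cdot,\cdot\rangle$, the space $\Pi$ is a Pontryagin space with $P$ negative squares. Its nonpositive subspaces have dimension at most $P$. From now on orthogonality refers to $[\cdot,\cdot]$.

We have $[Tu,w]=[u,Tw]$ on $D_2$, and $e_j(u)=[T^ju,u]$. Root spaces at $\gamma$ and $\gamma'$ are therefore orthogonal unless $\gamma'=\bar\gamma$. Since $\dom T^k$ is dense in $X$, no nonzero element of $D_1$ is orthogonal to $D_k$. Consequently:
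\begin{equation}\label{dual}
\begin{gathered}
\text{every linear functional on a finite-dimensional subspace of $D_1$}\\
\text{has the form $[\,\cdot\,,w]$ with $w\in D_k$, for any given $k$.}
\end{gathered}
\end{equation}

For large $t$ the operator $R=(T+t)^{-1}$ maps $X$ boundedly into $\dom L_+$, by the closed graph theorem. It induces a bounded injective operator on $\Pi$. This operator is symmetric, because
\begin{equation}\label{sym}
[Ru,w]=\langle L_+Ru,L_-L_+Rw\rangle+t\langle L_+Ru,Rw\rangle.
\end{equation}
Pontryagin's theorem states that a bounded symmetric operator on a Pontryagin space with $P$ negative squares has a nonpositive invariant subspace of dimension $P$; see \cite{P44} or \cite[Theorem 1]{CP}. Fix such a subspace $M$ for $R$. Then $RM=M$, so $M$ lies in every $D_k$ and is invariant under $T$. Let $M=\bigoplus_\gamma M_\gamma$ be its decomposition into root spaces of $T|_M$.

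\begin{lemma}\label{lem:M}
If $x=\sum x_\gamma$ with $x_\gamma\in M_\gamma$, then
\begin{equation}\label{onM}
e_j(x)=\sum_{\gamma\in\R}\gamma^j[x_\gamma,x_\gamma]\qquad(0^0=1).
\end{equation}
Moreover, $\dim M_{-\la^2}=p(\la)$ for every positive eigenvalue $\la$ of $N$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, the vectors of $M$ with $[x,x]=0$ form the invariant subspace $M^0=M\cap M^\perp$. On the negative definite space $M/M^0$ the operator $T$ is selfadjoint, and diagonalising it gives \eqref{onM}.

Since $M_{-\la^2}$ is a nonpositive subspace of the nondegenerate space $X_+(\la)$, its dimension is at most $p(\la)$. If it were smaller, replacing $M_{-\la^2}$ in $M$ by a negative subspace of $X_+(\la)$ of dimension $p(\la)$ would give a nonpositive subspace of dimension greater than $P$.
\end{proof}

We write $M'=\bigoplus_{\gamma\notin(-\infty,0)}M_\gamma$. By the lemma,
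\begin{equation}\label{Mprime}
\dim M'=P':=P-\sum_{\la>0}p(\la),\qquad e_j\leq0\ \text{ on $M'$ for all }j.
\end{equation}

\subsection{Open cones and the exact count}\label{sub:exact}

The next lemma moves an invariant subspace from the closed cones into the open ones. The rescaling of a Jordan basis in its proof is a standard device, used for a similar purpose in \cite{HS}.

\begin{lemma}\label{lem:open}
Let $\mathcal J\subset\{0,\dots,m\}$ be nonempty, and let $K\subset M$ be an invariant subspace on which $e_j\leq0$ for $j\in\mathcal J$. Suppose that for each eigenvalue $\gamma$ of $T|_K$ there is $c_\gamma\in\C$ with $\re(c_\gamma\gamma^j)>0$ for all $j\in\mathcal J$. Let $K'\subset D_{m+1}$ be a finite-dimensional subspace, possibly zero, that is orthogonal to $K$ and on which these $e_j$ are negative definite. Then they are all negative definite on some subspace of $D_{m+1}$ of dimension $\dim K+\dim K'$.
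\end{lemma}

\begin{proof}
Choose coordinates on $K$ in which $T$ is as close as we like to a diagonal matrix $\diag(\gamma_i)$, and put $s(x,y)=\sum c_{\gamma_i}x_i\bar y_i$. Then $\re s(T^jx,x)\geq c|x|^2$ for $j\in\mathcal J$, with some $c>0$. By \eqref{dual} there is a linear map $\Theta:K\to D_{m+1}$ with $[x,\Theta y]=-s(x,y)$. For $x\in K$, $w\in K'$ and $j\in\mathcal J$,
\[
e_j(x+w+\e\Theta x)\leq e_j(w)-2c\e|x|^2+O\big(\e|x||w|+\e^2|x|^2\big).
\]
For small $\e>0$ this is negative unless $x=w=0$.
\end{proof}

\begin{prop}\label{prop:open}
We have $a_+=\sum_{\gamma>0}\dim M_\gamma$ and $b_+=\sum_{\gamma\in\R\setminus\{0\}}\dim M_\gamma$.
\end{prop}

\begin{proof}
Let $S=T$ for the first formula and $S=T^2$ for the second. Split $M=K\oplus K''$, where $K$ is the sum of the root spaces of $S|_M$ at positive eigenvalues and $K''$ is the sum of the others. The asserted value is $\dim K$. By \eqref{onM}, all the forms $[S^ju,u]$ are nonpositive on $K$. Lemma \ref{lem:open}, with $c_\gamma=1$ and $K'=\{0\}$, shows that $a_+^{(m)}$, respectively $b_+^{(m)}$, is at least $\dim K$ for every $m$.

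For the converse, let $\chi$ be the characteristic polynomial of $S|_{K''}$, and let a bar denote conjugation of coefficients. Since $\chi$ has no positive root, $\chi\bar\chi$ is a power of $z$ times a polynomial that is positive on $[0,\infty)$. By P\'olya's theorem \cite[Theorem 56]{HLPo}, a polynomial positive on $[0,\infty)$ has positive coefficients after multiplication by any sufficiently high power of $1+z$. So there is $n\geq0$ such that, with $\psi=(1+z)^n\bar\chi$, the polynomial $f=\psi\bar\psi$ has nonnegative coefficients.

Suppose that the forms $[S^ju,u]$, $0\leq j\leq\deg f$, are negative definite on $W$. Then
\[
[\psi(S)u,\psi(S)u]=[f(S)u,u]<0\qquad(0\neq u\in W).
\]
Thus $\psi(S)W$ is a negative subspace of dimension $\dim W$. It is orthogonal to $K''$, since $\bar\psi(S)K''=\{0\}$. The sum $\psi(S)W+K''$ is therefore direct and nonpositive, and $\dim W\leq P-\dim K''=\dim K$.
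\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Proposition \ref{prop:open} and Lemma \ref{lem:M} give $b_+-a_+=\sum p(\la)$. Likewise $b_--a_-=\sum q(\la)$. Now use \eqref{alg}.
\end{proof}

\subsection{Closed cones and the finite count}\label{sub:finite}

We first bound $d_+^{(m)}$ by the index of a single form.

\begin{lemma}\label{lem:mult}
Let $f(z)=\prod_{i=1}^k(z+t_i)$, where $0\leq k\leq m$, $t_i>0$ and $-t_i\notin\spec(T)$. Put $e_f(u)=[f(T)u,u]$ on $D_{m+1}$. Then
\[
d_+^{(m)}\leq\ind e_f\leq P-\sum_{f(-\la^2)<0}\sigma(\la),
\]
where the sum is over positive eigenvalues of $N$.
\end{lemma}

\begin{proof}
Suppose $e_0,\dots,e_m\leq0$ on $K\subset D_{m+1}$. The coefficients of $f$ are positive, so $e_f\leq0$ on $K$. Fix an inner product $(\cdot,\cdot)$ on $K$. As $f(T)$ is injective, \eqref{dual} provides a linear $\Theta:K\to D_{m+1}$ with $[f(T)x,\Theta y]=-(x,y)$. Then $e_f(x+\e\Theta x)\leq(-2\e+O(\e^2))(x,x)$, which proves the first inequality.

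For the second, let $Y=\bigoplus_{\la>0}X_+(\la)$. Then $\Pi=Y\oplus Y^\perp$, this splitting is also orthogonal for $e_f$, and $Y^\perp$ is a Pontryagin space with $P'$ negative squares. By \eqref{inertia},
\[
\ind e_f|_Y=\sum_{\la>0}p(\la)-\sum_{f(-\la^2)<0}\sigma(\la).
\]
It remains to show that $e_f$ has index at most $P'$ on $Y^\perp\cap D_{m+1}$.

Let $\mathcal R$ be the Riesz projection of $T$ onto $Y$ in $X$. Since $L_+Y$ is the range of $\mathcal R^*$, a vector lies in $Y^\perp$ exactly when $\mathcal R$ annihilates it. On $\ker\mathcal R$ the operator $T$ has no negative spectrum. Hence $R_t=(T+t)^{-1}$ is defined on $Y^\perp$ for \emph{every} $t>0$. These operators are bounded, commute, and are symmetric by \eqref{sym}. Put
\[
G_\e=\prod_{i=1}^k(R_{t_i}+\e),\qquad\e\geq0.
\]
For $\e>0$ the operator $G_\e$ is invertible, since $(R_t+\e)^{-1}=\e^{-1}-\e^{-2}R_{t+1/\e}$. The forms $[G_\e w,w]$, $\e>0$, thus have invertible Gram operators depending continuously on $\e$, and their index is constant. It equals $P'$, because $\e^{-k}G_\e\to I$ as $\e\to\infty$. A finite-dimensional negative subspace for $G_0$ stays negative for small $\e$, so $[G_0w,w]$ has index at most $P'$. Finally, $e_f(u)=[G_0w,w]$ with $w=f(T)u$.
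\end{proof}

Define
\[
\tau_\pm=\sum_{\la>0}\max\{\pm\sigma(\la),0\}.
\]
Let $r_\pm$ be the greatest length of an increasing sequence of positive eigenvalues along which $\sigma$ is nonzero and alternates in sign, starting with the sign $\pm$. We set $r_\pm=0$ if there is no such sequence.

\begin{prop}\label{prop:closed}
For all $m$ we have $d_+^{(m)}\geq P-\tau_+$, with equality if and only if $m\geq r_+$.
\end{prop}

\begin{proof}
The invariant subspace $K=M'\oplus\bigoplus_{\la>0}K_\la$ is an orthogonal sum. By \eqref{Mprime} and Lemma \ref{lem:canon} it has dimension $P-\tau_+$, and every $e_j$ is nonpositive on it. This proves the inequality.

Let $m\geq r_+$. List $0$ and the positive eigenvalues with $\sigma\neq0$ in increasing order. Label $0$ with a minus sign, and each eigenvalue with the sign of $\sigma$. The labels change $r_+$ times. At each change choose a number $\sqrt{t_i}\notin\spec(N)$ between the two neighbouring entries. For $f=\prod(z+t_i)$ and $\sigma(\la)\neq0$, we then have $f(-\la^2)<0$ exactly when $\sigma(\la)>0$. Lemma \ref{lem:mult} gives $d_+^{(m)}\leq P-\tau_+$.

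Let $m<r_+$. Choose eigenvalues $0<\la_0<\dots<\la_m$ with $(-1)^i\sigma(\la_i)>0$. Put $\gamma_i=-\la_i^2$ and $w_i=\prod_{k\neq i}(\gamma_i-\gamma_k)^{-1}$, so that $w_i$ has the sign $(-1)^i$. For $x=\sum_i|w_i|^{1/2}x_{\la_i}$, Lemma \ref{lem:canon} and Lagrange interpolation give
\[
e_j(x)=-\sum_{i=0}^mw_i\gamma_i^j=\begin{cases}0,&j<m,\\-1,&j=m.\end{cases}
\]
The vector $x$ is orthogonal to $K$. It is not in $K$, since $K$ is invariant and $e_m(x)\neq0$. So $e_0,\dots,e_m\leq0$ on $K\oplus\C x$, and $d_+^{(m)}>P-\tau_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}, apart from \eqref{corner} and \eqref{new}]
By Lemma \ref{lem:M}, $\tau_+\leq\sum p(\la)\leq P$, and likewise $\tau_-\leq Q$. An alternating sequence gives $\lceil r_+/2\rceil\leq\tau_+$ and $\lfloor r_+/2\rfloor\leq\tau_-$. Hence $r_+\leq m_+$, and similarly $r_-\leq m_-$. By Proposition \ref{prop:closed}, $d_\pm^{(m)}=d_\pm$ for $m\geq m_\pm$, and
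\begin{equation}\label{tau}
P-d_+=\tau_+,\qquad Q-d_-=\tau_-,\qquad P+Q-d_+-d_-=\sum_{\la>0}|\sigma(\la)|.
\end{equation}
Now \eqref{finite} follows from Lemma \ref{lem:canon}. At an algebraically simple eigenvalue $|\sigma|=1$, which gives the statement about equality.
\end{proof}

\begin{rem}
By \eqref{alg} and \eqref{tau}, equality holds throughout \eqref{finite} exactly when $e_0^+$ is definite on every $X_+(\la)$. The proof also shows that $d_+$ is the least value of $\ind e_f$ over the polynomials of Lemma \ref{lem:mult} with $m=m_+$. Test subspaces thus bound $d_+$ from below, and Morse indices of single forms bound it from above.
\end{rem}

\section{Varying the potentials}\label{sec:pert}

In this section we work in the Schr\"odinger case. We reduce the real spectrum to a pair of matrices and show that the potentials can move this pair in every direction.

\subsection{Reduction to a pair of matrices}

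If $L_+u=\la v$ and $-L_-v=\la u$ with $\la$ real, then $\langle(L_+-L_-)u,v\rangle=\la(\|u\|^2+\|v\|^2)$. Thus every real eigenvalue satisfies
\begin{equation}\label{apriori}
|\la|\leq\tfrac12\|g-h\|_\infty.
\end{equation}

Fix $(g,h)\in\cP$, and mark objects belonging to nearby potentials with a tilde. Centre disjoint closed discs of the same small radius at the real eigenvalues of $N$, including $0$ if it is one, so that they contain no other spectrum. By \eqref{apriori}, the discs contain all real eigenvalues of $\tilde N$ when the perturbation is small.

The Riesz projection of $\tilde N$ for these discs is real, and depends smoothly on the potentials as a map from $L^2$ to $H^2\cap H^1_0$. By the symmetry of the discs it is diagonal. Its two entries are mutually adjoint, because exchanging the components conjugates $\tilde N$ to $\tilde N^*$. Let $\tilde E_\pm$ be the spaces of real functions in their ranges, so that $\tilde L_\pm\tilde E_\pm\subset\tilde E_\mp$. Choose smoothly varying bases $\tilde u_1,\dots,\tilde u_n$ of $\tilde E_+$ and $\tilde v_1,\dots,\tilde v_n$ of $\tilde E_-$ with $\langle\tilde u_i,\tilde v_j\rangle=\delta_{ij}$, and define real symmetric matrices by
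\[
\tilde A_{ij}=\langle\tilde L_+\tilde u_i,\tilde u_j\rangle,\qquad\tilde B_{ij}=\langle\tilde L_-\tilde v_i,\tilde v_j\rangle.
\]
Then $\tilde L_+\tilde u_i=\sum_j\tilde A_{ij}\tilde v_j$ and $\tilde L_-\tilde v_i=\sum_j\tilde B_{ij}\tilde u_j$. The matrix of $\tilde T_+$ on $\tilde E_+$ is $\tilde B\tilde A$, and $n_+(\tilde N)$ is its number of negative eigenvalues.

For a positive eigenvalue $\la$ of $N$, the part of $\tilde E_+$ belonging to the discs about $\pm\la$ varies continuously. The form $\tilde e_0^+$ therefore keeps its inertia there. A conjugate pair of nonreal eigenvalues contributes equally many positive and negative squares, since the form vanishes on each of the two root spaces. Hence
\begin{equation}\label{conserve}
\sum_{\tilde\la}\tilde\sigma(\tilde\la)=\sigma(\la),
\end{equation}
where the sum is over the real eigenvalues of $\tilde N$ in the disc about $\la$.

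\subsection{Versality}

\begin{lemma}\label{lem:order}
Each of $E_\pm$ has a basis of functions $x^{k_i}(1+o(1))$, $x\to0$, with distinct integers $k_i\geq1$.
\end{lemma}

\begin{proof}
Let $0\neq w_0\in E_+$, and apply $L_+$ and $L_-$ alternately to obtain $w_1=L_+w_0$, $w_2=L_-w_1$, and so on. All $w_k$ vanish at $0$. Suppose all $w_k'(0)$ vanish too. Bases of the spans of $\{w_{2k}\}$ and $\{w_{2k+1}\}$ then together solve a finite homogeneous second-order linear system with zero Cauchy data. This forces $w_0=0$, a contradiction.

Let $k$ be the first index with $w_k'(0)\neq0$. For $j<k$, variation of constants gives
\[
w_j(x)=-\int_0^x(x-y)(1+o(1))\,w_{j+1}(y)\,dy\qquad(x\to0).
\]
It follows that $w_0\sim cx^{2k+1}$ with $c\neq0$. The subspaces $\{w\in E_+:w=O(x^k)\}$ thus decrease to zero in steps of dimension at most one, which yields the basis. The proof for $E_-$ is the same.
\end{proof}

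\begin{prop}\label{prop:versal}
The map
\[
(\tilde g,\tilde h,H)\longmapsto\big(H^\top\tilde AH,\ H^{-1}\tilde BH^{-\top}\big),\qquad H\in GL_n(\R),
\]
into the space of pairs of real symmetric matrices has surjective derivative at $(g,h,I)$. Consequently, given a neighbourhood of $(g,h)$, for every pair $(A',B')$ close enough to $(A,B)$ there are potentials in that neighbourhood with $\tilde B\tilde A$ similar to $B'A'$.
\end{prop}

\begin{proof}
The derivative in the direction $(\dot g,\dot h,\dot H)$ is
\[
\Big(-\big(\textstyle\int\dot g\,u_iu_j\big)_{ij}+AZ+Z^\top A,\ \ -\big(\int\dot h\,v_iv_j\big)_{ij}-ZB-BZ^\top\Big),
\]
where $Z_{ij}=\dot H_{ij}+\langle v_i,\dot u_j\rangle$. Here we used $\langle\dot v_i,u_j\rangle=-\langle v_i,\dot u_j\rangle$. The quantities $\dot g$, $\dot h$ and $Z$ can be chosen independently.

Suppose that a nonzero pair $(\alpha,\beta)$ of real symmetric matrices annihilates the range under the trace pairing. Define the symmetric functions
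\[
U(x,y)=\sum\alpha_{ij}u_i(x)u_j(y),\qquad V(x,y)=\sum\beta_{ij}v_i(x)v_j(y),
\]
which are not both zero. Varying $\dot g$ and $\dot h$ gives $U(x,x)=V(x,x)=0$. Varying $Z$ gives $\alpha A=B\beta$, which says that $L_+$ applied to $U$ in $y$ equals $L_-$ applied to $V$ in $x$. Together with its mirror image, this reads
\begin{equation}\label{pde}
U_{yy}+g(y)U=V_{xx}+h(x)V,\qquad U_{xx}+g(x)U=V_{yy}+h(y)V.
\end{equation}

Expand $U$ and $V$ in the bases of Lemma \ref{lem:order}. Let $\nu\geq2$ be the least value of $k_i+k_j$ occurring with a nonzero coefficient in either expansion. As $\e\to0$, the functions $\e^{-\nu}U(\e x,\e y)$ and $\e^{-\nu}V(\e x,\e y)$ converge uniformly on $[0,1]^2$ to homogeneous polynomials $U^0,V^0$ of degree $\nu$. These are not both zero, since different pairs $(i,j)$ give different monomials. They are symmetric and vanish on the lines $x=y$ and $x=0$. Passing to the limit in \eqref{pde} in the sense of distributions, we get
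\[
U^0_{yy}=V^0_{xx},\qquad U^0_{xx}=V^0_{yy}.
\]
The difference $U^0-V^0$ is therefore harmonic. It vanishes on the diagonal, so by the reflection principle it is odd under $x\leftrightarrow y$. It is also even, so $U^0=V^0$. Then $U^0_{xx}=U^0_{yy}$, whence $U^0=c_1(x+y)^\nu+c_2(x-y)^\nu$. Setting $x=y$ gives $c_1=0$, and setting $x=0$ gives $c_2=0$. This contradiction proves surjectivity.

The last statement follows from the implicit function theorem, applied on a finite-dimensional space of perturbations.
\end{proof}

\subsection{Generic potentials and the corner term}\label{sub:corner}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(1)]
If $N$ is invertible with simple real eigenvalues, each disc contains exactly one eigenvalue of $\tilde N$, and it is simple. So the set in question is open. The pairs $(A',B')$ for which $B'A'$ is singular or has a multiple eigenvalue form the zero set of a nonzero polynomial. Density thus follows from Proposition \ref{prop:versal}.
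\end{proof}

\begin{proof}[Proof of \eqref{corner} and \eqref{new}]
At an algebraically simple eigenvalue $\la>0$ the crossing form is
\begin{equation}\label{cross}
-2\langle u,v\rangle=-\frac2\la\,e_0^+(u),
\end{equation}
which is nonzero and has the sign $\sigma(\la)$. If all eigenvalues in $(\e,\la_\infty)$ are simple, the Maslov index in \eqref{mas} is therefore the sum of $\sigma$ over this interval.

In general, perturb the potentials slightly into the dense set just found. The points $\e$ and $\la_\infty$ remain outside the spectrum along the perturbation, so the Maslov index on $[\e,\la_\infty]$ does not change. By \eqref{conserve}, neither does the sum of $\sigma$ over this interval. Hence, for all potentials, \eqref{mas} and \eqref{tau} give
\[
P-Q-\mathfrak c=\tau_+-\tau_-=(P-d_+)-(Q-d_-).
\]
This is \eqref{corner}, and \eqref{new} follows from $\tau_++\tau_-=|\tau_+-\tau_-|+2\min\{\tau_+,\tau_-\}$.
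\end{proof}

\subsection{Optimality}\label{sub:optimal}

We first show that the crossings can occur in any order.

\begin{lemma}\label{lem:wells}
Let $r,k\geq0$ and $\sigma_1,\dots,\sigma_r\in\{\pm1\}$. There is a nonempty open subset of $\cP$ on which $L_\pm$ are invertible,
\[
P=k+\#\{j:\sigma_j=1\},\qquad Q=k+\#\{j:\sigma_j=-1\},
\]
and $N$ has exactly $r$ positive eigenvalues $\la_1<\dots<\la_r$, all algebraically simple, with $\sigma(\la_j)=\sigma_j$.
\end{lemma}

\begin{proof}
The conditions are open, so one example suffices. For $r=k=0$ take $g=h=0$. Otherwise choose disjoint closed intervals $I_1,\dots,I_{r+k}\subset(0,\ell)$ of equal length, so short that the first Dirichlet eigenvalue $\omega$ of $-\partial_{xx}$ on each exceeds $r+1$. Let $W\geq0$ be smooth with zero set $\bigcup I_j$. Choose smooth $g_0,h_0$ with
\[
(g_0,h_0)|_{I_j}=\begin{cases}(\omega+j\sigma_j,\ \omega-j\sigma_j),&j\leq r,\\(\omega+1,\ \omega+1),&j>r,\end{cases}
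\]
and set $g=g_0-\kappa W$ and $h=h_0-\kappa W$.

Let $L_\pm^\infty$ be the direct sums of the corresponding Dirichlet operators on the $I_j$. They have a common eigenbasis. On $I_j$ their lowest eigenvalues are $\mp j\sigma_j$ if $j\leq r$, and both are $-1$ if $j>r$. All other eigenvalues are positive.

For fixed large $c$ we claim that $(L_\pm+c)^{-1}\to(L_\pm^\infty+c)^{-1}\oplus0$ in norm as $\kappa\to\infty$. If $f_\kappa\rightharpoonup f$ in $L^2$ along a sequence, then $u_\kappa=(L_\pm+c)^{-1}f_\kappa$ is bounded in $H_0^1$, and $\kappa\int W|u_\kappa|^2$ is bounded. Every weak limit in $H^1_0$ vanishes off the $I_j$ and solves $(L_\pm^\infty+c)u=f$ on them. So $u_\kappa$ converges to this solution in $L^2$. As the limit operator is compact, the claim follows.

For large $\kappa$, therefore, $L_\pm$ are invertible with the stated Morse indices, and $L_\pm^{-1}$ converge in norm. The limit of $T_+^{-1}=L_+^{-1}L_-^{-1}$ is compact and selfadjoint. Its negative eigenvalues are $-j^{-2}$, $1\leq j\leq r$, and they are simple. Thus $N$ has simple eigenvalues $\la_j\to j$, which are real by conjugation symmetry. It has no other positive eigenvalues for large $\kappa$, because the bound \eqref{apriori} is independent of $\kappa$. A normalised eigenfunction $u$ of $T_+$ at $-\la_j^2$ converges, up to a phase, to the ground state on $I_j$. Hence $e_0^+(u)=-\la_j^2\langle L_-^{-1}u,u\rangle\to-j\sigma_j$, and $\sigma(\la_j)=\sigma_j$.
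\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(2)--(4)]
(2) By \eqref{conserve} and Lemma \ref{lem:canon}, $n_+(\tilde N)\geq\sum|\sigma(\la)|$ for all nearby potentials. In view of \eqref{tau} and Proposition \ref{prop:versal}, it remains to find symmetric $B'$ arbitrarily close to $B$ such that $B'A$ has exactly $\sum|\sigma(\la)|$ negative eigenvalues.

Choose the bases so that $A$ and $B$ are block diagonal, with one block for each eigenvalue of $BA$. Leave the block at zero unchanged. On the block at $\gamma=-\la^2<0$ the matrix $A$ is invertible. Any real matrix $T'$ with $AT'$ symmetric is then of the form $B'A$, with $B'=T'A^{-1}$ symmetric. So we may perturb $BA$ among such $T'$, starting from the real canonical form.

In a Jordan block of size $k$, add $-\eta^k$ to the lower left entry and then add $\eta I$, where $\eta>0$ is small. The result is a Toeplitz matrix, so it has the required symmetry. Its characteristic polynomial is $(z-\gamma-\eta)^k+\eta^k$. This has no real root for even $k$, and only the simple real root $\gamma$ for odd $k$. After treating every block in this way, the real spectral subspace is an eigenspace at $\gamma$. The form still has signature $-\sigma(\la)$ on it, because the nonreal eigenvalues contribute zero.

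Diagonalise the form on this eigenspace. For each pair of basis vectors with Gram matrix $\diag(1,-1)$, replace $\gamma I$ by $\left(\begin{smallmatrix}\gamma&\eta'\\-\eta'&\gamma\end{smallmatrix}\right)$, where $\eta'>0$ is chosen small after $\eta$. Once as many disjoint pairs as possible have been used, exactly $|\sigma(\la)|$ real eigenvalues remain.

(3) Apply Lemma \ref{lem:wells} with $0\leq k\leq\min\{P,Q\}$ and $r=P+Q-2k$. This gives the first claim. For the second, take $k=0$ and order the $P$ plus signs and $Q$ minus signs so that the first $m_+$ are $+,-,+,\dots$. This is possible by the definition of $m_+$. Then $r_+=m_+$, and Proposition \ref{prop:closed} applies. The case of $m_-$ is symmetric.

(4) Let $\Omega\subset\cP$ be the open set on which $L_\pm$ are invertible and $P=Q=1$. It is path connected. Indeed, without leaving $\Omega$ we can add constants to $g$ and $h$ until the two lowest eigenvalues of each operator have sum zero. Two such pairs are joined by their linear interpolation, normalised in the same way.

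By \eqref{apriori} and the invertibility of $N$, the set $\{n_+\geq1\}$ is closed in $\Omega$. By (3) it is neither empty nor all of $\Omega$, so it contains a limit of potentials with $n_+=0$. At this limit $n_+^{\rm g}(N)\geq1$, whereas $P+Q-d_+-d_-=0$ by (2).

For the approximating potentials, $T_+$ has a nonreal eigenvalue $\gamma$ that tends to a negative number. Given $m\geq2$, we may thus assume $\re\gamma<0$ and $\re\gamma^{2j}>0$ for $j\leq m$. Since $P=1$, the span of an eigenvector at $\gamma$ can serve as $M$. Lemma \ref{lem:open} gives $b_+^{(m)}=1$. The polynomial $(z-\gamma)(z-\bar\gamma)$ has positive coefficients, so the proof of Proposition \ref{prop:open}, with $n=0$, gives $a_+^{(m)}=0$. The same argument applies to $T_-$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The formula with two cones}\label{sub:two}

\begin{proof}[Proof of Theorem \ref{thm:two}]
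The substitution $u=L_-v$ maps $\dom T_-$ onto $\dom L_+$, and
\[
\langle L_-^{-1}u,u\rangle=e_0^-(v),\qquad\langle L_+u,u\rangle=\langle T_-v,L_-v\rangle.
\]
The last form extends $e_1^-$. Both forms are continuous in the graph norm of $T_-$, in which $\dom T_-^2$ is dense. Therefore
\[
\dim\big[C(L_+)\cap C(L_-^{-1})\big]=a_-^{(1)}.
\]
Since $\mathfrak c=0$, Theorem \ref{thm:finite} gives $d_+=d_-$ and $n_+(N)=P+Q-2d_-$. By \eqref{cross}, the condition on the crossings means $r_-\leq1$. So we must show that $a_-^{(1)}\geq d_-$, with equality exactly when $r_-\leq1$.

We use Section \ref{sec:cones} with the lower sign. As the eigenvalues are simple, $\dim M'=Q-\tau_-=d_-$. The eigenvalues of $T_-$ on $M'$ have the form $\gamma=|\gamma|e^{i\theta}$ with $\gamma\neq0$ and $|\theta|<\pi$. Lemma \ref{lem:open}, with $K=M'$, $\mathcal J=\{0,1\}$ and $c_\gamma=e^{-i\theta/2}$, gives $a_-^{(1)}\geq d_-$. If $r_-\leq1$, then also $a_-^{(1)}\leq d_-^{(1)}=d_-$ by Proposition \ref{prop:closed}.

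If $r_-\geq2$, there are eigenvectors $x_0,x_1$ of $T_-$ at $-\la_0^2,-\la_1^2$, with $\la_0<\la_1$, $e_0^-(x_0)=-1$ and $e_0^-(x_1)=1$. For $w=x_0+cx_1$ with $\la_0/\la_1<c<1$ we have
\[
e_0^-(w)=c^2-1<0,\qquad e_1^-(w)=\la_0^2-c^2\la_1^2<0.
\]
Taking $K'=\C w$ in Lemma \ref{lem:open} gives $a_-^{(1)}>d_-$. For $P,Q\geq1$ this case occurs on an open set, by Lemma \ref{lem:wells} with $k=0$, $\sigma_1=-1$ and $\sigma_2=1$.
\end{proof}

For $P=Q=1$ the example has two positive eigenvalues. The right sides of \eqref{old} and \eqref{two} are both $0$, while \eqref{exact} and \eqref{new} give $2$.

\subsection{Connections with the Hamiltonian--Krein index}

In the Schr\"odinger case, let $k_c$ be the number of eigenvalues of $N$ in the open first quadrant. Let $k_i^-$ be the total index of the energy $e_0^+(u)+e_0^-(v)$ on the root spaces of $N$ on the positive imaginary axis. Let $\kappa_\pm$ be the index of $e_0^\pm$ on the root space of $T_\pm$ at zero. The index theorem of \cite{KKS,CP,LZ} determines the sum $n_+(N)+2k_c+2k_i^-$, and the difficulty of finding $k_c$ and $k_i^-$ when $P,Q\geq1$ is noted in \cite[\S5.4]{CCLM}. The cones separate all three terms.

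\begin{prop}
In the Schr\"odinger case,
\[
k_i^-=a_+=a_-,\qquad k_c=P-\kappa_+-b_+=Q-\kappa_--b_-.
\]
\end{prop}

\begin{proof}
Now $T_+$ has compact resolvent. Let $X_\gamma\subset\Pi$ be its root space at $\gamma$. The form is nondegenerate on $X_\gamma+X_{\bar\gamma}$, since $L_+$ maps this space injectively into the range of the adjoint Riesz projection. The replacement argument of Lemma \ref{lem:M} shows that $\dim(M_\gamma+M_{\bar\gamma})$ is the index of the form on $X_\gamma+X_{\bar\gamma}$. This index is $\kappa_+$ for $\gamma=0$, and $\dim X_\gamma$ for nonreal $\gamma$. Adding up, Proposition \ref{prop:open} gives $P=\kappa_++b_++k_c$.

For $\omega>0$, the map $(u,v)\mapsto(u,-v)$ exchanges the root spaces of $N$ at $\pm i\omega$. These spaces intersect trivially and are orthogonal for the energy. Hence $(u,v)\mapsto u$ maps the first of them isomorphically onto $X_{\omega^2}$, and the energy there equals $2e_0^+(u)$. Thus $k_i^-=\sum_{\gamma>0}\dim M_\gamma=a_+$. The formulas with the lower sign follow by symmetry.
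\end{proof}

\end{document}
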